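\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{\mathbin{\square}}

\title{Geometry of holomorphic invariant weakly K\"ahler-Finsler metrics on bounded homogeneous domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ge and Zhong constructed non-Hermitian holomorphic invariant K\"ahler-Berwald metrics on the classical domains. We pass to arbitrary bounded homogeneous domains and to the weakly K\"ahler condition. For strongly pseudoconvex metrics that are strongly convex or real analytic along the fibers, we prove that every holomorphic invariant weakly K\"ahler-Finsler metric is K\"ahler-Berwald. An irreducible domain carries a non-Hermitian metric of this kind exactly when it is symmetric of rank at least two. On these domains, the exceptional ones included, we list all invariant metrics and give their exact curvature bounds. The main tool is a pointwise theorem: if the connection of such a weakly K\"ahler-Finsler metric is linear in one direction, then it is linear in all directions. Homogeneity cannot be relaxed to cohomogeneity one, even on a compact manifold: we construct strongly convex, weakly K\"ahler, non-Berwald metrics on the blow-up of $\mathbb{CP}^n$ at a point.
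\end{abstract}

\section{Introduction and main results}

The Carath\'eodory and Kobayashi metrics show that a holomorphic invariant metric need not be Hermitian, but they are seldom smooth enough for differential geometry. Smooth, strongly pseudoconvex, non-Hermitian invariant metrics were constructed by Zhong \cite{Zh1} on the polydiscs, and by Ge and Zhong \cite{GZ} on the classical domains of rank at least two. Theorems 1.1--1.4 of \cite{GZ} show that the latter metrics are complete and K\"ahler-Berwald, and give bounds for their curvatures.

Much has been added since. Zhong \cite{Zh2} showed that all invariant strongly pseudoconvex metrics on the classical domains are K\"ahler-Berwald. He and Zhong \cite{HZ} and Ge and Zhou \cite{GeZ} extended this to symmetric spaces. Ge and Zhou also proved that every K\"ahler-Finsler metric is K\"ahler-Berwald, and obtained a de Rham decomposition for these metrics. For invariant metrics on Lie groups and on reductive homogeneous spaces, see \cite{LXZ,LZ}.

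Of the K\"ahler conditions of Abate and Patrizio \cite{AP}, this leaves the \emph{weakly K\"ahler} condition, which is strictly weaker. The Kobayashi metric of a smoothly bounded strongly convex domain is always weakly K\"ahler, and it is K\"ahler-Berwald only if the domain is biholomorphic to the ball \cite{Ge,LLQ,GeZ}. A weakly K\"ahler metric is known to be K\"ahler-Berwald if a Berwald condition is assumed in addition (see \cite[Theorem 2.1]{AM}, and the theorem of Xia and Zhong recalled in \cite{GeZ}). On a symmetric domain that condition comes from the symmetry at each point. A general homogeneous domain has no such symmetry, and two questions arise.

\medskip
\textbf{Question 1}\quad Must an $\Aut(D)$-invariant weakly K\"ahler-Finsler metric on a bounded homogeneous domain $D$ be K\"ahler-Berwald?

\medskip
\textbf{Question 2}\quad Which irreducible bounded homogeneous domains carry non-Hermitian metrics of this kind? What are these metrics, and what are their curvatures?
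\medskip

Throughout, the complex dimension is $n\ge2$, and a \emph{metric} is a strongly pseudoconvex complex Finsler metric that is $C^\infty$ off the zero section. A domain is \emph{irreducible} if it is not biholomorphic to a product of two complex manifolds of positive dimension. We answer both questions for metrics $F$ that satisfy, at each point $p$, the condition
\begin{equation}
\text{$F^2(p;\cdot)$ is strongly convex, or is real analytic, on $T^{1,0}_p\setminus\{0\}$.}\tag{$*$}
\end{equation}
Here strongly convex means that the real Hessian is positive definite.

\begin{theorem}\label{A}
Let $D$ be a bounded homogeneous domain, and let $F$ be an $\Aut(D)$-invariant metric satisfying $(*)$.

(1) If $F$ is weakly K\"ahler, then $F$ is a complete K\"ahler-Berwald metric.

(2) If $D$ is irreducible and $F$ is not Hermitian, then $F$ is weakly K\"ahler if and only if $D$ is symmetric. In that case $D$ has rank at least two.
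\end{theorem}

Every bounded homogeneous domain other than the ball carries non-Hermitian invariant metrics satisfying $(*)$ (Proposition \ref{exist}). So the phenomenon found in \cite{GZ} characterizes the symmetric domains of higher rank among the irreducible homogeneous ones. Theorem \ref{A} is proved in Theorems \ref{siegel}, \ref{hol} and \ref{list}. Its K\"ahler-Berwald conclusion also holds on all Siegel domains, homogeneous or not, and on flag manifolds (Theorems \ref{siegel} and \ref{flag}).

To list the metrics, put $\mathcal C_r=[0,\infty)^r\setminus\{0\}$. Call $g:\mathcal C_r\to(0,\infty)$ \emph{admissible} if it is smooth up to the boundary, symmetric, homogeneous of degree one, and
\begin{equation}\label{adm}
\mathcal L(x):=\big(g_i\delta_{ij}+\sqrt{x_ix_j}\,g_{ij}\big)_{1\le i,j\le r}>0\qquad(x\in\mathcal C_r),
\end{equation}
where subscripts on $g$ are partial derivatives. Let $D$ be an irreducible bounded symmetric domain of rank $r$ in its Harish-Chandra realization. Move a tangent vector $(z;v)$ to the origin by an automorphism, and let $x=(x_1,\dots,x_r)$ be the squares of its singular values. Set
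\[
F_g^2(z;v)=g(x_1,\dots,x_r).
\]
Singular values, the triple product $\{\cdot,\cdot,\cdot\}$ and the frame $e_1,\dots,e_r$ are recalled in Section \ref{norms}.

\begin{theorem}\label{B}
Let $D$ be an irreducible bounded symmetric domain of rank $r\ge2$, classical or exceptional. Condition $(*)$ is not assumed.

(1) The $\Aut(D)$-invariant metrics are exactly the $F_g$ with $g$ admissible. They are complete and K\"ahler-Berwald, and $F_g$ is Hermitian only when $g$ is a multiple of $x_1+\dots+x_r$.

(2) For $v=\sum\sqrt{x_i}\,e_i\neq0$ and $w\ne0$, the holomorphic sectional and bisectional curvatures are
\[
K(0;v)=-\frac{4\sum_ix_i^2g_i(x)}{g(x)^2},\qquad
B(0;v,w)=-\frac{4\sum_ix_ig_i(x)\langle\{e_i,e_i,w\},w\rangle}{F_g^2(0;v)F_g^2(0;w)}.
\]

(3) The range of $K$ is $\big[-4/g(1,0,\dots,0),\,-4/g(1,\dots,1)\big]$. The ratio of the two endpoints takes every value in $(1,\infty)$ as $g$ varies.

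(4) The range of $B$ is $\big[-4/g(1,0,\dots,0),\,0\big]$.
\end{theorem}

The proof is given in Theorems \ref{list} and \ref{curv}.

\begin{remark}
The metrics of \cite{GZ} of types I--III have $g=a\sum x_i+b(\sum x_i^k)^{1/k}$. Those of type IV have $g=N(x_1+x_2)\,\phi\big(4x_1x_2/(x_1+x_2)^2\big)$. Thus in \cite[Theorem 1.4]{GZ} the best bounds for $K$ are $-4/(N\phi(0))$ and $-2/(N\phi(1))$, and the hypothesis $\phi'\ge0$ is not needed.

Theorem \ref{B} serves to make Theorem \ref{A} explicit, and parts of it have precedents. The K\"ahler-Berwald assertion is in \cite{Zh2,HZ,GeZ}. Curvature signs on the classical domains are treated in \cite{Zh2}, for types I--III under a sufficient condition for strong pseudoconvexity. In \cite{HZ} the extreme values of $K$ are expressed through the extreme ratios of $F$ to the Carath\'eodory metric. Criterion \eqref{adm} is the version for norms of a theorem of Geatti and Iannuzzi \cite{GI}, which tests invariant plurisubharmonic functions on a maximal polydisc.
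\end{remark}

The main new ingredient in Theorem \ref{A} involves no group action. Let $\varGamma^l_{;i}$ be the coefficients of the Chern-Finsler nonlinear connection.

\begin{theorem}\label{C}
Let $F$ be a weakly K\"ahler metric on a complex manifold, satisfying $(*)$ at a point $p$. Suppose that for one nonzero $e\in T_p^{1,0}$ the functions $v\mapsto\sum_ie^i\varGamma^l_{;i}(p;v)$ are complex linear. Then $F$ is K\"ahler-Berwald at $p$.
\end{theorem}

We prove this in Section \ref{crit}, using a Liouville theorem for a complex vector field on the tangent space. The last result, proved in Section \ref{examples}, shows that the rigidity fails once the orbits have real codimension one.

\begin{theorem}\label{D}
For every $n\ge2$, the blow-up of $\mathbb{CP}^n$ at a point carries $U(n)$-invariant strongly convex weakly K\"ahler metrics that are not K\"ahler-Berwald. Strongly convex weakly K\"ahler metrics that are not K\"ahler-Berwald also exist on the Siegel half-space $\{\im z>|w|^2\}\subset\C\times\C^{n-1}$, invariant under the Heisenberg group and $U(n-1)$.
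\end{theorem}

\begin{remark}
Smooth non-Berwald examples on domains appear in \cite{Ge,LLQ,GeZ}. Unitary invariant examples of Randers type, which are singular in some directions, are due to Cui, Guo and Zhou \cite{CGZ}. We know of no earlier smooth compact example. We do not know whether $(*)$ can be removed from Theorems \ref{A} and \ref{C}. It is used only in Lemmas \ref{liou} and \ref{const}.
\end{remark}

\section{Weakly K\"ahler-Finsler metrics on domains in $\C^n$}

We follow \cite{AP}, and in this section we sum over repeated upper and lower indices. Write $G=F^2$, so that $G(z;\lambda v)=|\lambda|^2G(z;v)$. Subscripts on $G$ denote derivatives in $v$ and $\bar v$. The matrix $(G_{i\bar j})$ is positive definite, with inverse $(G^{\bar jl})$. Put
\[
\xi_k=G_k,\qquad \tau_i=\frac{\partial G}{\partial z^i},\qquad
\varGamma^l_{;i}=G^{\bar sl}\frac{\partial\tau_i}{\partial\bar v^s},\qquad
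\varGamma^l_{j;i}=\frac{\partial\varGamma^l_{;i}}{\partial v^j}.
\]
The metric is \emph{weakly K\"ahler} if
\begin{equation}\label{wk}
\xi_l\big(\varGamma^l_{j;i}-\varGamma^l_{i;j}\big)v^j=0 .
\end{equation}
It is \emph{K\"ahler-Berwald at $p$} if the $\varGamma^l_{j;i}(p;v)$ are independent of $v$ and symmetric in $i,j$, and \emph{K\"ahler-Berwald} if this holds at all points. Under a holomorphic change of coordinates, $\varGamma^l_{j;i}$ transforms as a tensor up to a symmetric term independent of $v$. So these notions, and the hypothesis of Theorem \ref{C}, do not depend on coordinates.

The curvatures are normalized as in \cite[Section 2.1]{GZ}. If all $\tau_i(p;\cdot)$ vanish, then
\begin{equation}\label{bis}
B(p;v,w)=-\frac{2}{G(p;v)G(p;w)}\,\frac{\partial^2G}{\partial z^i\partial\bar z^j}(p;v)\,w^i\bar w^j,\qquad K(p;v)=B(p;v,v).
\end{equation}

\subsection{A commuting frame on the tangent space}

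Fix $p$ and work on $T_p^{1,0}\setminus\{0\}=\C^n\setminus\{0\}$. A function $f$ has \emph{bidegree} $(a,b)$ if $f(\lambda v)=\lambda^a\bar\lambda^bf(v)$ for $\lambda\in\C^*$. Thus $v^k$, $\xi_k$ and $\tau_k$ have bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. Define complex vector fields
\[
Z^k=G^{\bar sk}\frac{\partial}{\partial\bar v^s},\qquad Y_k=\frac{\partial}{\partial v^k}-G_{kl}Z^l,\qquad Y_e=e^kY_k .
\]
The field $Y_e$ does not depend on the choice of linear coordinates. Directly from the definitions,
\begin{equation}\label{dual}
Y_kv^j=\delta^j_k,\qquad Y_k\xi_j=0,\qquad Z^kv^j=0,\qquad Z^k\xi_j=\delta_j^k .
\end{equation}
So $(Y_k,Z^k)$ is the frame of the complexified tangent bundle dual to the closed forms $(dv^k,d\xi_k)$. In particular, \emph{these $2n$ fields commute}. This amounts to viewing the graph of $\partial G$ as a totally real submanifold of $\C^n\times\C^n$, as Semmes \cite{Se} and Donaldson \cite{Do} do for K\"ahler potentials.

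The field $Y_k$ lowers the bidegree by $(1,0)$, and $Z^k$ lowers it by $(0,1)$. Since $G_{kl}v^k=0$ and $\xi_k=G_{k\bar s}\bar v^s$, Euler's identities for $f$ of bidegree $(a,b)$ read
\begin{equation}\label{euler}
v^kY_kf=af,\qquad \xi_kZ^kf=bf .
\end{equation}
In particular,
\begin{equation}\label{conn}
\varGamma^l_{;i}=Z^l\tau_i,\qquad \tau_i=\xi_l\varGamma^l_{;i}.
\end{equation}

The next lemma is a form of a result of Ge \cite{Ge}. The frame gives a short proof.

\begin{lemma}\label{sym}
Condition \eqref{wk} holds at $p$ if and only if $Y_j\tau_i=Y_i\tau_j$ for all $i,j$.
\end{lemma}

\begin{proof}
Differentiating $\tau_i=\xi_l\varGamma^l_{;i}$ in $v^j$ gives $\xi_l\varGamma^l_{j;i}=Y_j\tau_i$. Hence \eqref{wk} says that $v^j(Y_j\tau_i-Y_i\tau_j)=0$, and the symmetry implies it. Conversely, by \eqref{dual} and \eqref{euler} this equation is $2\tau_i=Y_i(v^j\tau_j)$. The symmetry follows because the $Y_i$ commute.
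\end{proof}

\subsection{A Liouville theorem for complex Minkowski norms}

In this subsection $G=G(p;\cdot)$ satisfies $(*)$. Write $a\cdot b=\sum_ka_kb_k$, and let $L(v)=(\xi_1,\dots,\xi_n)$, with $L(0)=0$. Then $L(\lambda v)=\bar\lambda L(v)$ and $v\cdot L(v)=G(v)$.

Suppose $G$ is strongly convex. Its real Hessian is homogeneous of degree zero, so it lies between two positive multiples of the identity. Therefore $L$ is a bi-Lipschitz homeomorphism of $\C^n$ and a diffeomorphism off the origin, and for some $c_0>0$,
\begin{equation}\label{mono}
\re\big[(v-w)\cdot(L(v)-L(w))\big]\ge c_0|L(v)-L(w)|^2\qquad(v,w\in\C^n).
\end{equation}

\begin{lemma}\label{liou}
Let $u$ be smooth on $\C^n\setminus\{0\}$, of bidegree $(-1,1)$. If $Y_eu=0$ for some $e\ne0$, then $u=0$.
\end{lemma}

For a Hermitian norm this is Liouville's theorem on the lines parallel to $e$. In general the real and imaginary parts of $Y_e$ need not span an integrable distribution. We therefore integrate in the transverse variables, against a Gaussian kernel of the kind used by Baouendi and Treves \cite{BT}.

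\begin{proof}
Choose a basis whose first vector is $e$ and whose other vectors are annihilated by $L(e)$. Then $Y_e=Y_1$ and $L(e)=(G(e),0,\dots,0)$. Evaluating \eqref{euler} at $v=e$ gives
\begin{equation}\label{ue}
u(e)=-(Y_1u)(e)=0.
\end{equation}

\emph{Case 1: $G$ and $u$ are real analytic.} For multi-indices $\alpha,\beta$, the function $Y^\alpha Z^\beta u$ is annihilated by $Y_1$ and has bidegree $(-1-|\alpha|,1-|\beta|)$. As in \eqref{ue}, it vanishes at $e$. Since the $Y_k,Z^k$ form a frame, $u$ vanishes to infinite order at $e$, and so $u=0$.

\emph{Case 2: $G$ is strongly convex.} Use $\xi=(c,\xi')\in\C\times\C^{n-1}$ as coordinates, and regard $u$ and $v'=(v^2,\dots,v^n)$ as functions of $\xi$. By the choice of basis, $v'(c,0)=0$. Comparing $(c,\xi')$ with $(c,0)$ in \eqref{mono} and in the Lipschitz bound for $L^{-1}$ gives
\begin{equation}\label{bounds}
\re(v'\cdot\xi')\ge c_0|\xi'|^2,\qquad |v'|\le C|\xi'|,
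\end{equation}
uniformly in $c$. Fix $a,b\in\C^{n-1}$ and $t>0$, and put
\[
E=\exp\big(-t(v'-a)\cdot(\xi'-b)\big),\qquad J=\det\Big(\frac{\partial v^j}{\partial\bar\xi_k}\Big)_{2\le j,k\le n},
\]
\[
I(c)=\int_{\C^{n-1}}(uEJ)(c,\xi')\,dm(\xi')\qquad(c\in\C^*),
\]
where $dm$ is Lebesgue measure. By \eqref{bounds}, $|E|\le C'\exp(-tc_0|\xi'|^2/2)$ with $C'$ independent of $c$. The functions $u$ and $J$ are bounded by homogeneity. So $I$ is continuous and bounded.

We claim that $I$ is holomorphic. The form
\[
\Theta=dv^2\wedge\dots\wedge dv^n\wedge d\xi_1\wedge\dots\wedge d\xi_n
\]
has bounded coefficients, and $d(f\Theta)=(Y_1f)\,dv^1\wedge\Theta$ for every smooth $f$. By \eqref{dual} we have $Y_1E=0$, so $uE\Theta$ is closed. Let $\varphi\in C_c^\infty(\C^*)$ be a function of $c$. The Gaussian decay in $\xi'$ justifies Stokes' theorem, which gives
\[
0=\int d(\varphi\,uE\Theta)=\int\frac{\partial\varphi}{\partial\bar c}\,uEJ\;d\bar\xi_1\wedge\dots\wedge d\bar\xi_n\wedge d\xi_1\wedge\dots\wedge d\xi_n .
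\]
Thus $\int I\,(\partial\varphi/\partial\bar c)\,dm(c)=0$, and the claim follows from Weyl's lemma.

Being bounded and holomorphic on $\C^*$, the function $I$ is constant. By \eqref{ue}, $|u(c,\xi')|=|u(1,\xi'/c)|\to0$ as $c\to\infty$. Dominated convergence now gives $I\equiv0$, for all $a,b,t$.

Finally fix $c\neq0$ and $b$, take $a=v'(c,b)$, and substitute $\xi'=b+\zeta/\sqrt t$. By \eqref{mono}, $|E|\le e^{-c_0|\zeta|^2}$. Let $\zeta\mapsto S\zeta+T\bar\zeta$ be the differential of $v'(c,\cdot)$ at $b$, so that $J(c,b)=\det T$. Then
\[
0=\lim_{t\to\infty}t^{n-1}I(c)=u(c,b)\,\det T\int_{\C^{n-1}}e^{-q(\zeta)}dm(\zeta),\qquad q(\zeta)=(S\zeta+T\bar\zeta)\cdot\zeta .
\]
Here $q$ is a complex-valued quadratic form on $\R^{2n-2}$ with $\re q\ge c_0|\zeta|^2$. The integral is nonzero, since its square is $\pi^{2n-2}/\det q$. Averaging the inequality for $\re q$ over $\zeta$ and $i\zeta$ gives $\re(T\bar\zeta\cdot\zeta)\ge c_0|\zeta|^2$, so $\det T\ne0$. Hence $u(c,b)=0$ whenever $c\ne0$, and $u=0$ by continuity.
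\end{proof}

\begin{remark}\label{conv}
Case 1 uses the analyticity of $u$ as well as that of $G$. Accordingly, the analytic alternative in $(*)$ is always understood to mean that $G(p;\cdot)$ \emph{and its first derivatives} $\tau_i(p;\cdot)$ are real analytic, and under this alternative Lemma \ref{liou} is asserted for real analytic $u$. This requirement does not depend on coordinates. For a metric invariant under a transitive Lie group, the analyticity of the $\tau_i(p;\cdot)$ follows from that of $G(p;\cdot)$ by \eqref{kill} below. So nothing is added to the hypothesis of Theorem \ref{A}.
\end{remark}

\begin{lemma}\label{const}
Let $f$ be smooth of bidegree $(0,0)$, and real analytic if $G$ is not strongly convex. If $Y_kf=0$ for all $k$, then $f$ is constant.
\end{lemma}

\begin{proof}
The map $L$ is a proper smooth self-map of $\C^n\setminus\{0\}$. It is properly homotopic to conjugation through $(1-s)L(v)+s\bar v$, because this vector has positive product with $v$. So $L$ has degree $(-1)^n$. For a regular value $\xi$ and an integer $m\ge0$ put
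\[
f_m(\xi)=\sum_{L(v)=\xi}\epsilon(v)f(v)^m,
\]
where $\epsilon(v)$ is the sign of the real Jacobian of $L$. By Sard's theorem and the area formula, $f_m$ is defined almost everywhere and is locally integrable.

By hypothesis $df$ is a combination of the $d\xi_k$. So for every compactly supported $(n,n-1)$-form $\psi$ on $\C^n\setminus\{0\}$,
\[
\int f_m\,\bar\partial\psi=\int f^m\,d(L^*\psi)=-\int d(f^m)\wedge L^*\psi=0 .
\]
Thus $f_m$ agrees almost everywhere with a holomorphic function. It is invariant under $\C^*$, so this function descends to $\mathbb{CP}^{n-1}$ and is constant.

If $G$ is strongly convex, then $f_1=\pm f\circ L^{-1}$ and we are done. In general, the finitely supported signed measures $\sum_{L(v)=\xi}\epsilon(v)\delta_{f(v)}$ on $\C$ have the same moments $f_m$ for almost all $\xi$. By polynomial interpolation they coincide. Their total mass is $\pm1$, so their common support contains a point $a$. Then $L(\{f=a\})$ has full measure, and hence $\{f=a\}$ has positive measure. Analyticity gives $f\equiv a$.
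\end{proof}

\subsection{A criterion for K\"ahler-Berwald metrics}\label{crit}

\begin{proof}[Proof of Theorem \ref{C}]
Write $e^i\varGamma^l_{;i}(p;v)=A^l_kv^k$. By \eqref{conn}, $e^i\tau_i=\xi_lA^l_kv^k$. Lemma \ref{sym} and \eqref{dual} give
\[
Y_e\tau_j=Y_j(e^i\tau_i)=\xi_lA^l_j .
\]
The right side is annihilated by every $Y_k$. So $u=Y_iY_k\tau_j$, which has bidegree $(-1,1)$, satisfies $Y_eu=0$. By Lemma \ref{liou} and Remark \ref{conv}, $Y_iY_k\tau_j=0$.

The functions $C^l_{kj}=Z^lY_k\tau_j$ therefore have bidegree $(0,0)$ and are annihilated by every $Y_i$. They are constant by Lemma \ref{const}. By \eqref{euler}, $\tau_j=C^l_{kj}v^k\xi_l$. Hence $\varGamma^l_{;j}=C^l_{kj}v^k$ by \eqref{conn}, and $\varGamma^l_{k;j}=C^l_{kj}$. These constants are symmetric in $k,j$ by Lemma \ref{sym}.
\end{proof}

The hypothesis of Theorem \ref{C} can be obtained from two infinitesimal isometries. Call a holomorphic vector field $X$ \emph{Killing} if the local flow of $\dot z=X(z)$, for real time, preserves $F$. With $X'$ the Jacobian matrix of $X$, this means
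\begin{equation}\label{kill}
\re\big(X^i\tau_i+\xi\cdot X'v\big)=0 .
\end{equation}

\begin{proposition}\label{two}
Let $F$ be weakly K\"ahler and satisfy $(*)$ at $p$. Let $X_1,X_2$ be Killing fields with $X_1(p)\ne0$. Suppose that $X_2-iX_1$ vanishes at $p$ and that its Jacobian matrix at $p$ is $\kappa I$ with $\kappa\in\R$. Then $F$ is K\"ahler-Berwald at $p$.
\end{proposition}

\begin{proof}
Put $e=X_1(p)$ and $\sigma=e^j\tau_j+\xi\cdot X_1'(p)v$. At $p$, equation \eqref{kill} for $X_1$ and $X_2$ reads
\[
\re\sigma=0,\qquad\re(i\sigma+\kappa G)=0 .
\]
So $\sigma=i\kappa G=i\kappa\,\xi\cdot v$. Thus $e^j\tau_j=\xi\cdot Av$ with $A=i\kappa I-X_1'(p)$. Applying $Z^l$ gives $e^j\varGamma^l_{;j}(p;v)=(Av)^l$, and Theorem \ref{C} applies.
\end{proof}

\section{Holomorphic invariant metrics on bounded homogeneous domains}

\subsection{Invariant weakly K\"ahler metrics on Siegel domains and flag manifolds}

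Let $\Omega\subset\R^k$, $k\ge1$, be an open convex cone containing no line. Let $\Phi:\C^m\times\C^m\to\C^k$, $m\ge0$, be Hermitian, linear in its first argument, with $\Phi(w,w)\in\overline\Omega\setminus\{0\}$ for $w\ne0$. The associated Siegel domain is the convex domain
\[
\mathcal S=\{(z,w)\in\C^k\times\C^m:\ \im z-\Phi(w,w)\in\Omega\}.
\]
Its automorphisms include
\begin{align}
(z,w)&\mapsto\big(z+a+2i\Phi(w,b)+i\Phi(b,b),\,w+b\big)&&(a\in\R^k,\ b\in\C^m),\label{heis}\\
(z,w)&\mapsto(|\lambda|^2z,\lambda w)&&(\lambda\in\C^*).\label{dil}
\end{align}
By the theorem of Vinberg, Gindikin and Piatetski-Shapiro \cite{VGP}, every bounded homogeneous domain is biholomorphic to a Siegel domain.

\begin{theorem}\label{siegel}
A weakly K\"ahler metric on $\mathcal S$ that satisfies $(*)$ and is invariant under \eqref{heis} and \eqref{dil} is K\"ahler-Berwald. In particular, Theorem \ref{A}(1) holds.
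\end{theorem}

\begin{proof}
The maps \eqref{heis} move any point to one of the form $p=(iy,0)$ with $y\in\Omega$. The fields
\[
X_1=y\cdot\frac{\partial}{\partial z}+\frac i2\,w\cdot\frac{\partial}{\partial w},\qquad
X_2=z\cdot\frac{\partial}{\partial z}+\frac12\,w\cdot\frac{\partial}{\partial w}
\]
are real linear combinations of generators of \eqref{heis} and \eqref{dil}, so they are Killing. We have $X_1(p)=(y,0)\ne0$ and
\[
X_2-iX_1=(z-iy)\cdot\frac{\partial}{\partial z}+w\cdot\frac{\partial}{\partial w}.
\]
Proposition \ref{two} applies with $\kappa=1$. On a bounded homogeneous domain an invariant metric lies between two constant multiples of the Bergman metric, so it is complete.
\end{proof}

\begin{theorem}\label{flag}
Let $U$ be a compact connected semisimple Lie group, and let $M$ be the quotient of $U^{\C}$ by a proper parabolic subgroup. Every $U$-invariant weakly K\"ahler metric on $M$ satisfying $(*)$ is K\"ahler-Berwald.
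\end{theorem}

\begin{proof}
The parabolic subalgebra has the form $\mathfrak q=\bigoplus_{j\ge0}\mathfrak g_j$ for a grading $\mathfrak u^{\C}=\bigoplus_{j=-d}^d\mathfrak g_j$ with $d\ge1$ and $\mathfrak g_d\ne0$. The grading can be chosen so that conjugation with respect to $\mathfrak u$ exchanges $\mathfrak g_j$ and $\mathfrak g_{-j}$. Take $0\ne W\in\mathfrak g_d$ and write $W=X_2-iX_1$ with $X_1,X_2\in\mathfrak u$.

The vector field of $W$ vanishes at the base point $o$. Its linear part at $o$ is induced by $\operatorname{ad}W$ on $\mathfrak u^{\C}/\mathfrak q$, and is zero because $[W,\mathfrak u^{\C}]\subset\mathfrak q$. If $X_1$ vanished at $o$, then $\overline W=W+2iX_1$ would lie in $\mathfrak q\cap\mathfrak g_{-d}=0$. So Proposition \ref{two} applies at $o$ with $\kappa=0$. Since $U$ is transitive on $M$, the theorem follows.
\end{proof}

\subsection{Invariant metrics on non-symmetric domains}

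The next argument is Szab\'o's holonomy argument \cite{Sz}. For its complex versions see \cite{Ai,GeZ}.

\begin{theorem}\label{hol}
If an irreducible bounded homogeneous domain $D$ carries a non-Hermitian $\Aut(D)$-invariant K\"ahler-Berwald metric $F$, then $D$ is symmetric of rank at least two.
\end{theorem}

\begin{proof}
The $\varGamma^l_{j;i}(z)$ define a torsion-free linear connection $\nabla$ for which the complex structure is parallel. By the second identity in \eqref{conn}, parallel transport preserves $F$. Define the squared length of a complex linear form $\alpha$ on $T_z^{1,0}D$ as the mean of $|\alpha|^2$ over $\{F(z;\cdot)<1\}$ with respect to Lebesgue measure. The dual Hermitian metric $h$ is parallel, so it is K\"ahler with Levi-Civita connection $\nabla$. It is invariant, hence complete.

The domain $D$ is simply connected, since Siegel domains are convex. The de Rham decomposition of a complete simply connected K\"ahler manifold is holomorphic \cite[Chapter IX, Theorem 8.1]{KN}. So the holonomy group of $h$ acts irreducibly. It preserves $F$, which is not Hermitian, so it is not transitive on the unit sphere of $h$.

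By the Berger--Simons theorem \cite{Si}, a complete simply connected Riemannian manifold whose holonomy is irreducible and not transitive on the unit sphere is symmetric. The geodesic symmetries of $h$ preserve the parallel complex structure, so $D$ is a symmetric domain. In rank one $D$ is the ball. Its isotropy group is transitive on the unit sphere, which would force $F$ to be Hermitian.
\end{proof}

\begin{proposition}\label{exist}
A bounded homogeneous domain $D$ not biholomorphic to the ball carries non-Hermitian $\Aut(D)$-invariant metrics that are both strongly convex and real analytic along the fibers.
\end{proposition}

\begin{proof}
Let $h$ be the squared Bergman norm at a point $p$. The isotropy group at $p$ is compact and preserves $h$. If it were transitive on complex lines, the Bergman metric would have constant holomorphic sectional curvature, and $D$ would be the ball. So it has at least two orbits on $\mathbb P(T_p^{1,0}D)$.

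The quotients $q/h^k$, with $q$ a real polynomial of bidegree $(k,k)$, are dense in the real continuous functions on this projective space. By averaging we find a nonconstant invariant one, say $f$. If $hf$ is a Hermitian form, then diagonalizing it shows that $hf^2$ is not. So for small $\varepsilon>0$, one of $h(1+\varepsilon f)$ and $h(1+\varepsilon f^2)$ is the square of a non-Hermitian, strongly convex, real analytic, isotropy-invariant norm. Transport it over $D$ by $\Aut(D)$.
\end{proof}

\subsection{Invariant complex Minkowski norms on symmetric domains}\label{norms}

Let $D\subset V=\C^n$ be an irreducible bounded symmetric domain of rank $r$ in its Harish-Chandra realization, and let $H$ be the isotropy group at $0$. We use the following standard facts \cite{Lo}.

\begin{itemize}
\item[(a)] $V$ has a Jordan triple product $\{a,b,c\}=(a\bx b)c$, symmetric and linear in $a,c$ and antilinear in $b$. For matrices it is $\frac12(ab^*c+cb^*a)$. The group $H$ consists of its linear automorphisms. There is an $H$-invariant inner product with $(a\bx b)^*=b\bx a$, and the Lie algebra of $H$ contains all $a\bx b-b\bx a$.

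\item[(b)] There are vectors $e_1,\dots,e_r$, orthonormal after scaling the inner product, with $\{e_i,e_i,e_i\}=e_i$ and $e_i\bx e_j=0$ for $i\ne j$. Each $v$ is $H$-conjugate to some $\sum\lambda_ie_i$ with $\lambda_i\ge0$. These \emph{singular values} are unique up to order. Elements of $H$ permute the $e_i$ arbitrarily and multiply them by arbitrary unimodular numbers.

\item[(c)] $V$ is the orthogonal sum of the lines $V_{ii}=\C e_i$ and of spaces $V_{ij}=V_{ji}$, $0\le j<i\le r$. On $V_{ij}$ the operator $e_k\bx e_k$ is the scalar $\frac12(\delta_{ki}+\delta_{kj})$. If $w\in V_{ij}$, $i\ge1$ and $k\ne j$, then $\{e_i,w,e_k\}=0$.

\item[(d)] For $z\in D$, some automorphism sends $z$ to $0$ with differential $\mathcal B_z^{-1/2}$, where
\[
\mathcal B_zv=v-2\{z,z,v\}+\{z,\{z,v,z\},z\}.
\]
\end{itemize}

By (b), the positive $H$-invariant functions $G_0$ of bidegree $(1,1)$ on $V\setminus\{0\}$ are exactly the functions $g(x)$, where $x_i=\lambda_i^2$ and $g$ is positive, symmetric and homogeneous of degree one.

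\begin{proposition}\label{levi}
$G_0$ is smooth and strongly pseudoconvex on $V\setminus\{0\}$ if and only if $g$ is admissible. In that case, write $dG_0|_v(w)=2\re\langle w,\gamma(v)\rangle$. Then $\gamma(v)=\sum\lambda_ig_ie_i$ at $v=\sum\lambda_ie_i$.
\end{proposition}

\begin{proof}
By Schwarz's theorem \cite{Sc}, a smooth function of $\lambda\in\R^r$ invariant under signed permutations is a smooth function of $p_k=\sum_i\lambda_i^{2k}$, $1\le k\le r$. Each $p_k$ is a polynomial in $x$. It is also the polynomial $\langle(v\bx v)^{k-1}v,v\rangle$ on $V$. Applying the theorem to $g(\lambda_1^2,\dots,\lambda_r^2)$, cut off near the origin, shows that $G_0$ is smooth if and only if $g$ is. Assume this from now on.

Split $d\gamma|_v=\mathcal H+\mathcal P$ into its complex linear and antilinear parts. The Levi form of $G_0$ is $\langle\mathcal Hw,w\rangle$. For $T=a\bx b$ and $c\in\C$, the operator $A=cT-\bar cT^*$ lies in the Lie algebra of $H$. So $\re\langle Av,\gamma\rangle=0$ and $d\gamma(Av)=A\gamma$. Comparing coefficients of $c$ gives
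\begin{equation}\label{equiv}
\langle Tv,\gamma\rangle=\overline{\langle T^*v,\gamma\rangle},\qquad \mathcal H(Tv)-\mathcal P(T^*v)=T\gamma .
\end{equation}

Let $v=\sum\lambda_ie_i$ with the $\lambda_i$ positive and distinct, and put $e_0=0$, $\lambda_0=0$. For $w\in V_{ij}$ with $i\ge1$ and $j\neq i$, take $T=2w\bx e_i$. By (b) and (c), $Tv=\lambda_iw$ and $T^*v=\lambda_jw^\sharp$, where $w^\sharp=2\{e_i,w,e_j\}$ is symmetric in $i,j$. The first identity in \eqref{equiv} becomes
\[
\lambda_i\langle w,\gamma\rangle=\lambda_j\overline{\langle w^\sharp,\gamma\rangle}.
\]
If $j\ge1$, it also holds with $i,j$ exchanged. In either case $\langle w,\gamma\rangle=0$. Hence $\gamma\in\bigoplus\C e_i$, and $G_0(\sum\zeta_ie_i)=g(|\zeta_1|^2,\dots,|\zeta_r|^2)$ gives the stated formula for $\gamma$.

The second identity in \eqref{equiv} now reads $\lambda_i\mathcal Hw-\lambda_j\mathcal Pw^\sharp=\lambda_ig_iw$. When $j\geq1$, exchange $i,j$ and eliminate $\mathcal Pw^\sharp$. We find that $\mathcal H$ acts on $V_{ij}$ as the scalar
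\[
\mu_{i0}=g_i,\qquad\mu_{ij}=\frac{x_ig_i-x_jg_j}{x_i-x_j}\quad(j\ge1).
\]
Being Hermitian, $\mathcal H$ also preserves $\bigoplus\C e_i$, where its matrix is $\mathcal L(x)$. The numerator of $\mu_{ij}$ is smooth and vanishes on $\{x_i=x_j\}$. So $\mu_{ij}$ extends continuously, and all these formulas hold on the whole of $\mathcal C_r$.

It remains to show that $\mathcal L>0$ on $\mathcal C_r$ implies $\mu_{ij}>0$. On the $i$-th axis, $g_i=g/x_i>0$. Elsewhere $g_i$ is the mean of $\partial(x_ig_i)/\partial x_i=\mathcal L_{ii}$ as the $i$-th coordinate runs from $0$ to $x_i$. So $g_i>0$ everywhere. This settles $\mu_{i0}$, and also $\mu_{ij}$ when $x_i>x_j=0$.

If $x_i>x_j>0$, view $g$ as a function of $(\log x_i,\log x_j)$. It is symmetric, and its Hessian is congruent to a principal submatrix of $\mathcal L$. Strict monotonicity of its gradient between the point and its mirror image gives $x_ig_i>x_jg_j$. Finally, if $x_i=x_j$, then $\mu_{ij}=\frac12(\mathcal L_{ii}+\mathcal L_{jj}-2\mathcal L_{ij})>0$.
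\end{proof}

\begin{theorem}\label{list}
Theorem \ref{B}(1) and Theorem \ref{A}(2) hold.
\end{theorem}

\begin{proof}
Invariant metrics correspond to $H$-invariant strongly pseudoconvex norms at $0$. By Proposition \ref{levi}, they are the $F_g$ with $g$ admissible. Restriction to $\bigoplus\C e_i$ shows that $F_g$ is Hermitian only if $g$ is linear, hence a multiple of $\sum x_i$. By (d),
\begin{equation}\label{exp}
G(z;v)=G_0(\mathcal B_z^{-1/2}v)=G_0(v)+2\re\langle\{z,z,v\},\gamma(v)\rangle+O(|z|^4).
\end{equation}
So $\tau_i(0;\cdot)=0$, and $F_g$ is K\"ahler-Berwald at $0$, hence everywhere. It is complete by comparison with the Bergman metric. This proves Theorem \ref{B}(1) and the ``if'' part of Theorem \ref{A}(2). The rest of Theorem \ref{A}(2) follows from Theorems \ref{siegel} and \ref{hol}.
\end{proof}

\subsection{The exact ranges of the holomorphic sectional and bisectional curvatures}

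\begin{theorem}\label{curv}
Assertions (2)--(4) of Theorem \ref{B} hold.
\end{theorem}

\begin{proof}
Let $v=\sum\sqrt{x_i}\,e_i$. By (a), $\langle\{z,z,v\},\gamma\rangle=\langle z,(\gamma\bx v)z\rangle$. By Proposition \ref{levi}, $\gamma\bx v=\sum x_ig_i\,e_i\bx e_i$. Inserting \eqref{exp} into \eqref{bis} gives (2).

Let $\mu$ be the largest squared singular value of $w$. By (b) and (c), $0\le w\bx w\le\mu I$. Hence
\[
0\le\langle\{e_i,e_i,w\},w\rangle=\langle e_i,(w\bx w)e_i\rangle\le\mu .
\]
Since all $g_i$ are positive, $G_0(w)\ge\mu\,g(1,0,\dots,0)$. Also $\sum x_ig_i=g$. Therefore
\[
-4/g(1,0,\dots,0)\le B\le0 .
\]
The two bounds are attained at $(e_1,e_1)$ and $(e_1,e_2)$. By connectedness this proves (4), and it also gives the minimum of $K$.

For the maximum of $K$ we may assume by continuity that all $x_i>0$. The function $\log G_0$ is plurisubharmonic, by the Cauchy--Schwarz inequality for the Levi form of $G_0$. So $\log g$ is convex in the variables $\log x_i$. Its partial derivatives in these variables are $\pi_i=x_ig_i/g$, which are positive with sum $1$. Convexity and the arithmetic-geometric mean inequality give
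\[
g(x)\le g(1,\dots,1)\prod x_i^{\pi_i}\le g(1,\dots,1)\sum\pi_ix_i .
\]
Thus $K=-4\sum\pi_ix_i/g\le-4/g(1,\dots,1)$, with equality at $e_1+\dots+e_r$.

The ratio $g(1,\dots,1)/g(1,0,\dots,0)$ exceeds $1$ because $g_i>0$. For $\delta,T>0$ and $k\in\mathbb N$ consider
\[
\delta\sum x_i+\Big(\sum x_i^k\Big)^{1/k},\qquad \sum x_i+\Big(\sum x_i^2+T\sum_{i<j}x_ix_j\Big)^{1/2}.
\]
With $x_i=|\zeta_i|^2$, each second summand is a positive power of a sum of squared moduli of monomials, so it is plurisubharmonic. Hence both functions are admissible. The ratio tends to $1$ in the first family as $\delta\to0$ and $k\to\infty$, and to $\infty$ in the second as $T\to\infty$. Admissible functions form a convex set, so all intermediate values occur.
\end{proof}

\section{Weakly K\"ahler-Finsler metrics of cohomogeneity one}\label{examples}

We prove Theorem \ref{D} by taking the envelope of a one-parameter family of K\"ahler metrics of Calabi type \cite{Ca}. Consider either of the functions
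\[
t=\log|\zeta|^2\ \text{ on }\C^n\setminus\{0\},\qquad t=|w|^2-\im z\ \text{ on the Siegel half-space}.
\]
For a tangent vector $v$ put
\[
y=y(t)=3+\frac{e^t}{1+e^t},\qquad P=y'(t)\,|\partial t(v)|^2,\qquad Q=\partial\bar\partial t(v,\bar v)\ge0 .
\]
Then $P+yQ$ is the K\"ahler metric with potential $3t+\log(1+e^t)$.

In the first case, view the blow-up $M$ of $\mathbb{CP}^n$ at $0\in\C^n$ as a submanifold of $\mathbb{CP}^n\times\mathbb{CP}^{n-1}$. Then $Q$ is the pull-back of the Fubini--Study metric of $\mathbb{CP}^{n-1}$, and $P+(y-3)Q$ is that of $\mathbb{CP}^n$. So $y$, $P$ and $Q$ extend smoothly to $M$, with $3\le y\le4$, $P,Q\ge0$, and $P+Q>0$ for $v\neq0$.

Fix a smooth function $\chi\ge0$, not identically zero, with compact support in $(1,2)$. For small $\varepsilon\ge0$ define $\Psi(s,y)$, $s\in\R$, by
\begin{equation}\label{ode}
\Psi_s=\varepsilon\chi(s)\frac{\Psi}{\Psi-s},\qquad\Psi(0,y)=y,
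\end{equation}
where the right side is read as $0$ off the support of $\chi$. Since $\Psi\ge y\ge3$, the solution exists for all $s$. It is smooth in $(\varepsilon,s,y)$, and $\Psi_y>0$. Define $s=s(y,P,Q)$ and $G$ by
\begin{equation}\label{env}
s=\frac{\Psi^2Q}{\Psi_yP+\Psi Q},\qquad G=\Psi_y(s,y)\,P+\Psi(s,y)\,Q .
\end{equation}
The right side of the first equation has $s$-derivative $O(\varepsilon)$, uniformly in $y\in[3,4]$ and $(P,Q)\in\mathcal C_2$. So for small $\varepsilon$ that equation has a unique solution $s$. It is smooth in $(\varepsilon,y,P,Q)$ and homogeneous of degree zero in $(P,Q)$.

\begin{theorem}
For small $\varepsilon>0$, $F=\sqrt G$ has the properties stated in Theorem \ref{D}.
\end{theorem}

\begin{proof}
The function $G$ is smooth off the zero section, has bidegree $(1,1)$, and has the required invariance. As a function of $(y,P,Q)$ it tends to $P+yQ$ in $C^2$ on $\{3\le y\le4,\ P+Q=1\}$ as $\varepsilon\to0$. So it is strongly convex for small $\varepsilon$.

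By continuity it suffices to verify \eqref{wk} where $t$ is finite. Put $\psi(s,t)=\Psi(s,y(t))$, so that $G=\psi_t|\partial t(v)|^2+\psi Q$. From \eqref{ode},
\begin{equation}\label{logs}
(\log\psi)_s=\frac{\varepsilon\chi}{\psi-s},\qquad(\log\psi_t)_s=-\frac{\varepsilon\chi\,s}{(\psi-s)^2}.
\end{equation}
Let $m_1=\psi_t|\partial t(v)|^2$ and $m_2=\psi Q$. The first equation in \eqref{env} is equivalent to
\begin{equation}\label{rel}
s\,m_1=(\psi-s)\,m_2 .
\end{equation}
By \eqref{logs} and \eqref{rel}, the partial derivative of $\psi_t|\partial t(v)|^2+\psi Q$ with respect to $s$ vanishes at the chosen value of $s$. Thus \emph{first derivatives of $G$ may be computed with $s$ held fixed}.

By invariance we may work at a point $z'=0$ of coordinates $(z^0,z')$ in which
\[
t=z^0+\bar z^0+|z'|^2+O(|z'|^4),
\]
with remainder independent of $z^0$. (Take $\zeta=e^{z^0}(1,z')$, or $(z,w)=(-2iz^0,z')$.) Let $a,b$ run from $1$ to $n-1$, and put $\rho=\psi_t/\psi$ and $\kappa=\psi_{tt}/\psi_t$. At this point,
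\[
\xi_0=\psi_t\bar v^0,\qquad\xi_a=\psi\bar v^a,\qquad m_1=v^0\xi_0,\qquad m_2=\sum_av^a\xi_a,
\]
\begin{equation}\label{taus}
\tau_0=\kappa m_1+\rho m_2,\qquad\tau_a=\psi_tv^0\bar v^a=\rho\,v^0\xi_a .
\end{equation}
Let $\Delta=m_1+(1-\psi_s)m_2$, which is positive for small $\varepsilon$. Applying $Y_0$ and $Y_a$ to \eqref{rel} and using \eqref{dual}, we get
\[
Y_0s=-\frac{s\,\xi_0}{\Delta},\qquad Y_as=\frac{(\psi-s)\,\xi_a}{\Delta}.
\]
Hence $Y_b\tau_a=\rho_s(\psi-s)v^0\xi_a\xi_b/\Delta$ is symmetric in $a,b$. Using \eqref{rel} once more,
\[
Y_a\tau_0-Y_0\tau_a=\frac{\xi_a}{\Delta}\big[(\psi-s)(\kappa_sm_1+\rho_sm_2)+s\rho_sm_1\big]
=\frac{m_1\xi_a}{\Delta}\big[(\psi-s)\kappa_s+2s\rho_s\big].
\]
Differentiating \eqref{logs} in $t$ gives
\[
\rho_s=-\frac{\varepsilon\chi\,\psi_t}{(\psi-s)^2},\qquad\kappa_s=\frac{2\varepsilon\chi\,s\,\psi_t}{(\psi-s)^3}.
\]
So the last bracket vanishes, and $F$ is weakly K\"ahler by Lemma \ref{sym}.

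Suppose $F$ were K\"ahler-Berwald at this point. Near $v'=0$ we have $s<1$, so $\rho=\rho(0,t)$ is constant there. By \eqref{conn} and \eqref{taus}, $\varGamma^l_{;a}=\rho(0,t)v^0\delta^l_a$ on this open set. By linearity the same holds for all $v$, so $\tau_a=\rho(0,t)v^0\xi_a$ for all $v$.

On the other hand, at $v^0=0$ we have $s=\psi\ge3$. So $s>2$ for some $v$ with $v^0\xi_a\ne0$. For such $v$ the formula for $\rho_s$ gives $\rho(s,t)<\rho(0,t)$, which contradicts \eqref{taus}.
\end{proof}

\begin{remark}
The metrics on the half-space are invariant under \eqref{heis}, and under \eqref{dil} for $|\lambda|=1$. So the dilations cannot be dropped from Theorem \ref{siegel}. The metrics on the blow-up show that in Theorem \ref{flag} a transitive action cannot be replaced by one of cohomogeneity one.
\end{remark}

\end{document}
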